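# Model companions of groups acting on hyperbolic spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kharlampovich and Sklinos proved that the theory of a nonabelian free group, and more generally of a non-elementary torsion-free hyperbolic group, has no model companion. We prove a general non-existence theorem for groups acting acylindrically on hyperbolic spaces, allowing torsion, non-proper actions and arbitrary constants. We show that the theory of a subgroup of a hyperbolic group has a model companion exactly when the subgroup is virtually cyclic, and that the theory of a subgroup of a right-angled Artin group has one exactly when the subgroup is abelian. We also treat mapping class groups, relatively hyperbolic groups, free products, and all acylindrically hyperbolic groups with one named element.

## 1. Introduction

A *model companion* of a theory is a model complete theory with the same universal consequences. Theories of abelian groups have model companions (Eklof [Ek]). Kharlampovich and Sklinos proved that the theory of nonabelian free groups has none [KS1]. They then extended this to non-elementary torsion-free hyperbolic groups, and hence to nonabelian limit groups over such groups [KS2]. To our knowledge, this is the strongest previous result in this direction.

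For a group $G$ and a subset $C\subseteq G$, let $(G,C)$ denote $G$ with the elements of $C$ named by constants. Call $(G,C)$ **obstructed** if no existentially closed model of its universal theory is $\aleph_0$-saturated. The models of a model companion are exactly the existentially closed models. So if $(G,C)$ is obstructed, then $\operatorname{Th}(G,C)$ has no model companion, and neither does the theory of any universally equivalent structure.

Finite groups count as virtually cyclic.

**Theorem A.** *Let $G$ be a group that is not virtually cyclic and acts acylindrically on a geodesic hyperbolic space. Let $C\subseteq G$, possibly empty. Suppose that some existential formula over $C$ has a solution in $G$, and that each of its solutions has a loxodromic entry. Then $(G,C)$ is obstructed.*

For a connected orientable surface $\Sigma$ of genus $g$ with $n$ punctures, put $\xi(\Sigma)=3g-3+n$. Let $\Gamma(\Sigma)$ be the kernel of the action of the mapping class group $\operatorname{Mod}(\Sigma)$ on $H_1(\Sigma;\mathbb Z/3)$.

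**Theorem B.** *The pair $(G,C)$ is obstructed in each of the following cases.*

1. *$G$ is acylindrically hyperbolic, and $C$ contains an element that is loxodromic for some acylindrical action of $G$ on a hyperbolic space.*
2. *$G$ is a non-virtually-cyclic subgroup of a finitely generated group that is hyperbolic relative to $P_1,\dots,P_r$ ($r\ge0$), and no $P_i$ satisfies all the existential sentences true in $G$. The set $C$ is arbitrary.*
3. *$G$ is the fundamental group of a finite graph of groups and acts acylindrically on the Bass–Serre tree, and $G$ is neither virtually cyclic nor universally equivalent to a vertex group. The set $C$ is arbitrary.*
4. *$G$ has finite index in $\operatorname{Mod}(\Sigma)$, where $\xi(\Sigma)\ge2$. The set $C$ is arbitrary.*
5. *$G$ is any nonabelian subgroup of $\Gamma(\Sigma)$, where $\xi(\Sigma)\ge2$, and $C=\varnothing$.*

We also prove an existence theorem.

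**Theorem C.** *The theory of a finitely generated virtually abelian group has a model companion.*

Together these give complete classifications in the pure language of groups.

**Corollary D.**

- (a) *If $G$ is a subgroup of a hyperbolic group, then $\operatorname{Th}(G)$ has a model companion if and only if $G$ is virtually cyclic.*
- (b) *If $G$ is a subgroup of a finitely generated right-angled Artin group, of a pure braid group, or of the Torelli group of a closed surface, then $\operatorname{Th}(G)$ has a model companion if and only if $G$ is abelian.*
- (c) *Let $G$ be finitely generated and hyperbolic relative to $P_1,\dots,P_r$, or let $G=P_1*\dots*P_r$ for arbitrary groups $P_i$. Then $\operatorname{Th}(G)$ has a model companion if and only if $G$ is virtually cyclic or is universally equivalent to some $P_i$ whose theory has one.*

Parts (a) and (c) follow directly from Theorems B and C. For (b), the ambient groups all embed in some $\Gamma(\Sigma)$, and abelian subgroups of $\Gamma(\Sigma)$ are finitely generated [BLM]. For right-angled Artin groups, use the embedding in [Ko] and replace the generators by powers.

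Theorem B(1) needs only one constant. It is false with no constants: the theory of $\mathrm{PSL}_2(\mathbb C)*\mathbb Z$ has a model companion (Example 8). We do not know whether a finitely generated acylindrically hyperbolic example exists.

**Method and credit.** From [KS1, KS2] we take the strategy of testing an existential definition of the non-powers on finitely many words. Our test words use long powers with distinct exponents, as in those papers and in [CGN].

The implicit function theorem used in [KS1, KS2] is replaced here by a direct pumping lemma: an existential formula that holds of a test word $w$ also holds of a conjugate of $w^{n+1}$, for suitable $n$. The proof carries out Merzlyakov's idea of modifying a marker [Me] on the standard paths of Bestvina, Bromberg, Fujiwara and Sisto [BBFS]. Related constructions produce quasimorphisms and quasi-cocycles [HS, HO]. André and Fruchter [AF] obtained formal solutions over acylindrically hyperbolic groups by a different method, which we do not use.

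## 2. A criterion

Fix $p\ge2$, and let $P(x)$ be the formula $\exists y\,(y^p=x)$. Let $\Phi$ be the set of existential formulas $\phi(x)$ over $C$ such that $G\models\neg\exists x\,(P(x)\wedge\phi(x))$.

**Lemma 1.** *Let $\chi(\bar x)$ be an existential formula over $C$ with a solution in $G$. Suppose that for every $\phi\in\Phi$ there is a finite set $W$ of words such that the existential sentence*
$$\exists\bar x\,\Big(\chi(\bar x)\wedge\bigwedge_{w\in W}\big(P(w(\bar x))\vee\phi(w(\bar x))\big)\Big)\tag{1}$$
*is false in $G$. Then $(G,C)$ is obstructed.*

*Proof.* Let $T$ be the universal theory of $(G,C)$, and let $M$ be an existentially closed model of $T$. Since $M$ embeds in a model of $\operatorname{Th}(G,C)$, the formula $\chi$ has a solution in $M$. The negation of (1) belongs to $T$, and $\Phi$ is closed under finite disjunctions. Hence
$$\{\neg P(x)\}\cup\{\neg\phi(x):\phi\in\Phi\}$$
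is finitely satisfiable in $M$.

This partial type is not realized in $M$. Indeed, if $M\models\neg P(g)$, then $T\cup\operatorname{Diag}(M)\cup\{P(g)\}$ is inconsistent, because $M$ is existentially closed. By compactness, $g$ satisfies some $\phi\in\Phi$. ∎

## 3. Axes and standard paths

### 3.1 Uniform constants

Let $H$ act by isometries on a geodesic $\delta$-hyperbolic space $X$, with $\delta\geq1$. The action is *acylindrical* if for each $\varepsilon$ there are $R(\varepsilon)$ and $N(\varepsilon)$ such that, whenever $d(x,y)\ge R(\varepsilon)$, at most $N(\varepsilon)$ elements move both $x$ and $y$ by at most $\varepsilon$.

We call $\kappa=(\delta,R,N)$ the *type* of the action. **Uniform** constants, including those implicit in $O(\cdot)$, depend only on $\kappa$.

Let $\tau(g)$ be the stable translation length of $g$. For a loxodromic $g$, let $E(g)$ and $E^+(g)$ be the setwise and pointwise stabilizers of its pair of boundary fixed points. We use the following standard facts [Bo, Lemma 2.2; Os2, Theorem 1.1 and §6].

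- There is a uniform $\tau_0>0$ with $\tau(g)\ge\tau_0$ for every loxodromic $g$.
- The group $E(g)$ is virtually cyclic. Two loxodromics have equal or disjoint pairs of fixed points. In the latter case they are called *independent*.
- If $H$ contains a loxodromic and is not virtually cyclic, it contains a nonabelian free group.

The *axis* $A_g$ is the union of all $(1,c\delta)$-quasi-geodesic lines joining the fixed points of $g$, where $c$ is an absolute constant large enough for such lines to exist. It is uniformly quasiconvex, and its stabilizer is $E(g)$. Up to an additive error $O(1)$, it is isometric to $\mathbb R$ and $g^n$ acts on it as translation by $n\tau(g)$. The error does not depend on $n$.

The group $E^+(g)$ has a finite normal subgroup $F_g$ with infinite cyclic quotient. Elements of $F_g$ move every point of $A_g$ by $O(1)$, so $|F_g|\le N_0$ for a uniform $N_0$. Put $k_0=N_0!$ and $k=2k_0^2$. Then $g^{k_0}$ centralizes $F_g$. For $h\in E(g)$ we have $hg^{k_0}h^{-1}\in g^{\pm k_0}F_g$, and therefore
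$$hg^{k_0^2}h^{-1}=g^{\pm k_0^2},\quad\text{with sign $+$ if }h\in E^+(g).\tag{2}$$
If $x\in E(g)$, then $x^2$ either lies in $F_g$ or is loxodromic with the same fixed points as $g$. In both cases $x^k$ is central in $E^+(g)$. Thus
$$E(g)\text{ satisfies the law }[x^k,y^k]=1.\tag{3}$$

For a uniformly quasiconvex set $Y$, write $\pi_Y(x)=\{y\in Y:d(x,y)\le d(x,Y)+1\}$. We use two standard properties of this projection. First, $\operatorname{diam}\pi_Y(\{x,x'\})\le d(x,x')+O(1)$. Second, if this diameter exceeds a uniform constant, then every geodesic from $x$ to $x'$ has a subsegment that stays $O(1)$-close to $Y$ and whose endpoints are $O(1)$-close to $\pi_Y(x)$ and $\pi_Y(x')$.

We also use the inequality of Breuillard and Fujiwara [BF, Theorem 1.4]. Since $\inf_x d(x,gx)\le\tau(g)+O(\delta)$, it gives an absolute constant $c'$ such that, for every finite symmetric set $S\ni1$ of isometries of a geodesic $\delta$-hyperbolic space,
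$$\inf_{x}\max_{s\in S}d(x,sx)\le\max_{g\in S^2}\tau(g)+c'\delta.\tag{4}$$

Call a finite subset of $H$ **large** if it contains a loxodromic and is not contained in $E(g)$ for any loxodromic $g$.

**Lemma 2.** *There is a uniform $c_0$ with the following property. For every large set $S$ there are words $a,b$ of length at most $2$ in $S^{\pm1}$ such that $a$ is loxodromic, $b\notin E(a)$, and $d(A_a,bA_a)\le c_0\tau(a)$.*

We call a pair $(a,b)$ with these three properties **tight**.

*Proof.* We may assume that $S$ is symmetric and contains $1$. Choose $a\in S^2$ maximizing $\tau$, and choose $b\in S\setminus E(a)$. By (4) and $\tau(a)\ge\tau_0$, some point $x$ is moved by $O(\tau(a))$ under both $a$ and $b$.

For a sufficiently large uniform $j$, a geodesic from $x$ to $a^jx$ passes $O(1)$-close to $A_a$. Hence $d(x,A_a)\le j\,d(x,ax)+O(1)=O(\tau(a))$. Finally, $d(A_a,bA_a)\le2d(x,A_a)+d(x,bx)$. ∎

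### 3.2 Projections

Fix a loxodromic $a$, and put $A=A_a$ and $\tau=\tau(a)$. Let $\mathbb Y$ consist of the translates of $A$ and the one-point subsets of $X$. For $U,V\in\mathbb Y\setminus\{Y\}$, put
$$d^\pi_Y(U,V)=\operatorname{diam}\big(\pi_Y(U)\cup\pi_Y(V)\big).$$
These functions are symmetric and satisfy the triangle inequality. The remaining *projection axioms* with constant $\theta_0$ are the following, for distinct $U,V,Y$.

- **(P0)** $d^\pi_Y(U,U)\le\theta_0$.
- **(P1)** If $d^\pi_Y(U,V)>\theta_0$, then $d^\pi_U(Y,V)\le\theta_0$.
- **(P2)** For given $U,V$, only finitely many $Y$ have $d^\pi_Y(U,V)>\theta_0$.

Under these axioms, [BBFS, Theorem 4.1] provides symmetric, $H$-equivariant functions $d_Y$ with $|d_Y-d^\pi_Y|\le2\theta_0$. They satisfy the strong projection axioms of that paper for any constant $\theta\ge11\theta_0$. We need only the following consequences [BBFS, Proposition 2.3, Lemma 2.4, Corollary 2.5, Lemma 3.6].

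For $U\neq V$, the *standard path* $[U,V]$ consists of $U$, $V$ and all $Y\ne U,V$ with $d_Y(U,V)>3\theta$. We also put $[U,U]=(U)$.

- **(S1)** The set $[U,V]$ is finite and has a canonical, equivariant total order from $U$ to $V$. The path $[V,U]$ is its reverse, and subpaths of standard paths are standard. If $Y_0<Y_1<Y_2$ in $[U,V]$, then $d_{Y_1}(Y_0,Y_2)=d_{Y_1}(U,V)$.
- **(S2)** Suppose that consecutive terms of $Z_0,\dots,Z_s$ are distinct and that $d_{Z_i}(Z_{i-1},Z_{i+1})>3\theta$ for $0<i<s$. Then all the $Z_i$ are distinct and occur in this order in $[Z_0,Z_s]$.
- **(S3)** All but at most two vertices of $[U,V]$ lie in $[U,W]\cup[W,V]$.

The projection axioms for translates of an axis are well known. We verify them because we need uniform constants.

**Lemma 3.** *There is a uniform integer $L\geq c_0$, divisible by $k$, such that the above holds with $\theta=L\tau$, and moreover:*

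- (a) *$\big|d_A(U,a^nU)-|n|\tau\big|\le\theta$ for all $U\neq A$ and $n\in\mathbb Z$;*
- (b) *$d_Y(U,V)\le d(U,V)+\theta$;*
- (c) *at most $d(U,V)$ elements $Y$ satisfy $d_Y(U,V)>\theta$;*
- (d) *if $d_Y(U,V)>\theta$, then every element stabilizing each of $U,Y,V$ fixes both ends of the axis $Y$.*

*Proof.* Suppose that $h\notin E(a)$ and $\operatorname{diam}\pi_A(hA)>\ell$, with $\ell$ large. Then $A$ and $hA$ stay $O(1)$-close along a segment of length $\ell-O(1)$. Choose the sign so that $\tilde a=ha^{\pm1}h^{-1}$ translates this segment in the same direction as $a$.

There is a uniform $\varepsilon$ such that, for every $j\geq 0$, the element $a^{-j}\tilde a^j$ moves the initial subsegment of length $\ell-j\tau-O(1)$ by at most $\varepsilon$. If $\ell>N(\varepsilon)\tau+R(\varepsilon)+O(1)$, two of these elements with $0\le j\le N(\varepsilon)$ coincide. Then $a$ and $\tilde a$ have a common nontrivial power, contradicting $h\notin E(a)$. So all projections $\pi_Y(U)$ with $U\ne Y$ have diameter at most some $D=O(\tau)$.

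Let $\theta_0\geq D$ be a sufficiently large uniform multiple of $\tau$. Then (P0) holds. Suppose that $d_Y^\pi(U,V)>\theta_0$. Every geodesic from $u\in U$ to $v\in V$ has a subsegment of length at least $\theta_0-2D-O(1)$ that stays $O(1)$-close to $Y$.

If we choose $u\in\pi_U(v)$, the whole geodesic projects to $U$ within $O(1)$ of $u$. Thus $d^\pi_U(Y,V)\le2D+O(1)$, which gives (P1).

On any fixed geodesic from $u\in U$ to $v\in V$, the subsegments belonging to different $Y$ overlap in length at most $D+O(1)$. Their initial points are therefore at distance at least $1$ from each other and from $v$. So there are at most $d(u,v)$ of them. This gives (P2), and also (c) once $\theta\geq 11\theta_0$.

For $L$ sufficiently large, (a) follows from $\pi_A(a^nU)=a^n\pi_A(U)$, and (b) follows from the coarse Lipschitz property of $\pi_Y$. For (d), an element exchanging the ends of $Y$ acts on $Y$ as a reflection, up to $O(1)$. If it preserves $\pi_Y(U)$ and $\pi_Y(V)$, both sets lie within $D+O(1)$ of the centre of the reflection. This forces $d_Y(U,V)\le\theta$. ∎

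A **window** of a standard path is an ordered sequence of four consecutive vertices.

**Lemma 4.** *Let $U,V,W\in\mathbb Y$ be distinct. Let $I_U$ be the longest common initial segment of $[U,V]$ and $[U,W]$, and define $I_V,I_W$ similarly. The windows of $[U,V]$ are, in order, the windows of $I_U$, at most five further windows, and the windows of the reverse of $I_V$.*

We call the further windows *exceptional*. Up to reversal, a triangle has at most $15$ of them.

*Proof.* Since subpaths are standard, $I_U=[U,V]\cap[U,W]$, and similarly for $I_V$. By (S3), at most two vertices of $[U,V]$ lie outside $I_U\cup I_V$.

Suppose that two vertices $Y<Y'$ of $[U,V]$ lie in both $I_U$ and $I_V$. The path $[U,W]$ shows that $Y'\in[Y,W]$, whereas $[V,W]$ shows that $Y'\notin[Y,W]$. So $I_U$ and $I_V$ share at most one vertex, and no window lies in both. The number of remaining windows is at most
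$$(|I_U|+|I_V|+2-3)-(|I_U|-3)-(|I_V|-3)=5.\qquad∎$$

### 3.3 Products of long powers

Let $b\notin E(a)$. Put $(a_i,A_i)=(a,A)$ for odd $i$, and $(a_i,A_i)=(bab^{-1},bA)$ for even $i$. Take integers $n_1,\dots,n_{2r}$ with $r\geq1$ and $|n_i|\ge5L$, and extend them periodically. Define
$$g_0=1,\qquad g_i=a_1^{n_1}\cdots a_i^{n_i},\qquad Z_i=g_iA_i,\qquad w=g_{2r}.$$
For $i\geq 1$ we have $(Z_{i-1},Z_i,Z_{i+1})=g_{i-1}(A_{i-1},A_i,a_i^{n_i}A_{i-1})$. By Lemma 3(a), the *angle* $\alpha_i=d_{Z_i}(Z_{i-1},Z_{i+1})$ satisfies
$$\big|\alpha_i-|n_i|\tau\big|\le\theta,\qquad\text{and hence }\alpha_i>3\theta.\tag{5}$$

**Lemma 5.** *The element $w$ is loxodromic. If $(a,b)$ is tight, then $[Z_0,wZ_0]=(Z_0,Z_1,\dots,Z_{2r})$.*

*Proof.* We have $w^jZ_0=Z_{2rj}$. By (S2) and Lemma 3(c), $d(Z_0,w^jZ_0)\ge2rj-1$. So $w$ is loxodromic.

If $(a,b)$ is tight, Lemma 3(b) gives $d_Y(A,bA)\le2\theta$ for all $Y\neq A,bA$. Since $\{Z_i,Z_{i+1}\}=g_i\{A,bA\}$, the path $[Z_i,Z_{i+1}]$ has no interior vertices. Now apply (S1) and (S2). ∎

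## 4. The pumping lemma

For a subgroup $F\le H$, let $\mathbb F(H/F)$ be the free group with basis $H/F$. The group $H$ acts on it by permuting the basis. Write $t$ for the basis element $F$.

**Proposition 6.** *For every type $\kappa$ and every $m\ge1$ there is a word $w_m(x,y)$ with the following property. Let $H$ act on $X$ with type $\kappa$, let $o\in X$, let $(a,b)$ be tight, and put $w=w_m(a,b)$.*

*Then $w$ is loxodromic, and there is a finite subgroup $F$ centralized by $w$ such that, for every set $\mathcal R\subseteq H^2$ of at most $m$ pairs, some map $c:H\to\mathbb F(H/F)$ satisfies:*

- (i) *$c(gh)=c(g)\,(g\cdot c(h))$ for all $(g,h)\in\mathcal R$;*
- (ii) *$c(g)=1$ whenever $d(o,go)\le m$;*
- (iii) *$c(w)=u\,t\,(w\cdot u)^{-1}$ for some $u\in\mathbb F(H/F)$.*

*Proof.* Choose an integer $m'\ge1$ with $3Lm'\tau_0\ge m$. Let $w_m$ be the word of §3.3 with
$$r=8m+17,\qquad n_i=3L(m'+i)\quad(1\le i\le2r).$$
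It depends only on $\kappa$ and $m$, and $w$ is loxodromic by Lemma 5.

The group $F=E^+(a)\cap E^+(bab^{-1})$ is finite, since $a$ and $bab^{-1}$ are independent. Every $n_i$ is divisible by $k$. So by (2) every $g_i$, and in particular $w$, centralizes $F$.

*Markers.* By (5), $\alpha_i$ is within $\theta$ of $3(m'+i)\theta$. Thus
$$m+\theta<\alpha_1<\alpha_2<\dots<\alpha_{2r}.\tag{6}$$
By Lemma 5, the windows of $[Z_0,wZ_0]$ are
$$\mu_i=(Z_{i-1},Z_i,Z_{i+1},Z_{i+2}),\qquad1\le i\le2r-2.$$
The ordered pair of angles at the two middle vertices of a window is $H$-invariant. For $\mu_i$ this pair is $(\alpha_i,\alpha_{i+1})$. By (6), the windows $\mu_i$ and their reverses $\bar\mu_i$ lie in pairwise distinct $H$-orbits.

By Lemma 3(d), the stabilizer of $\mu_i$ fixes the ends of $Z_i$ and of $Z_{i+1}$. It is therefore contained in $g_iFg_i^{-1}=F$.

*Choosing one marker.* Identify points of $X$ with one-point sets, and consider the triangles
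$$(o,go,gho)\ \text{ for }(g,h)\in\mathcal R,\qquad(o,Z_0,wZ_0),\qquad(o,wZ_0,wo).\tag{7}$$
Those with distinct vertices have at most $15(m+2)$ exceptional windows in total, up to reversal. Since $15(m+2)<2r-2$, there is a marker $\mu=\mu_i$ such that no exceptional window lies in $H\mu\cup H\bar\mu$.

Label the window $h\mu$ by $h\cdot t$, label $h\bar\mu$ by $(h\cdot t)^{-1}$, and label every other window by $1$. This is well defined because $\operatorname{Stab}(\mu)\le F$ and $H\mu\neq H\bar\mu$. For a standard path $I$, let $\gamma(I)$ be the ordered product of the labels of its windows, and write $\gamma(U,V)=\gamma([U,V])$. Then $\gamma$ is equivariant, reversing a path inverts its value, and
$$\gamma(Z_0,wZ_0)=t.$$

Let $(U,V,W)$ be a triangle in (7) with distinct vertices. Lemma 4 gives $\gamma(U,V)=\gamma(I_U)\gamma(I_V)^{-1}$, and likewise for the other two sides. Hence
$$\gamma(U,W)=\gamma(U,V)\gamma(V,W).\tag{8}$$
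This identity is immediate when two of the vertices coincide.

*The map.* Put $c(g)=\gamma(o,go)$. Equation (8) and equivariance give (i). Applied to the last two triangles of (7), they give (iii) with $u=\gamma(o,Z_0)$.

If $d(o,go)\le m$, then every angle of $[o,go]$ is at most $m+\theta$, by (S1) and Lemma 3(b). By (6), all its windows have label $1$. This proves (ii). ∎

Modulo the group axioms, an existential formula is a finite disjunction of existentially quantified conjunctions of conditions $z_1z_2=z_3$ and $z_1\ne1$, where each $z_i$ is a variable, a constant, or $1$. Say that it has *size at most $m$* if it has such a form with at most $m$ equations in each disjunct.

**Theorem 7 (pumping lemma).** *Let $H$ act on $X$ with type $\kappa$, let $o\in X$, and let $\rho:J\to H$ be an epimorphism. Let $a,b\in J$ be such that $(\rho(a),\rho(b))$ is tight. Assume one of the following.*

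- (I) *$J=H$, $\rho$ is the identity, and $p=k+1$.*
- (II) *$H$ is torsion-free, $a$ and $b$ centralize $\ker\rho$, $J$ is residually a finite $3$-group, and $p=2$.*

*Let $m\ge p$ and $w=w_m(a,b)$. Then $w$ is not a $p$-th power in $J$. Moreover, let $\phi(x)$ be an existential formula of size at most $m$ whose constants move $o$ by at most $m$. If $J\models\phi(w)$, then $J\models\phi(v^p)$ for some $v\in J$.*

*Proof.* Suppose that $\rho(w)=v^p$. Apply Proposition 6 to the pairs $(v^j,v)$ with $1\le j<p$. Let $\epsilon:\mathbb F(H/F)\to\mathbb Z$ be the exponent sum, which is $H$-invariant. Then (i) and (iii) give $1=\epsilon(c(v^p))=p\,\epsilon(c(v))$, which is impossible. So $w$ is not a $p$-th power.

Now suppose that $J\models\phi(w)$, and fix witnesses for one disjunct. Its equations become at most $m$ identities $gh=g'$ in $J$. Apply Proposition 6 to the corresponding pairs $(\rho(g),\rho(h))$.

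For $n\ge1$, define a homomorphism
$$\lambda_n:\mathbb F(H/F)\to J,\qquad\lambda_n(\rho(g)\cdot t)=gw^ng^{-1}.$$
It is well defined because $w$ centralizes $\rho^{-1}(F)$; in case (II), note that $F=1$. It satisfies $\lambda_n(\rho(g)\cdot z)=g\lambda_n(z)g^{-1}$. Define a map $f_n:J\to J$ by
$$f_n(g)=\lambda_n\big(c(\rho(g))\big)\,g.$$
By (i), $f_n$ preserves each of our identities $gh=g'$. By (ii), it fixes $1$ and the constants of $\phi$. By (iii),
$$f_n(w)=\lambda_n(u)\,w^{n+1}\,\lambda_n(u)^{-1}.$$
It therefore suffices to find $n$ such that $p$ divides $n+1$ and $f_n(g)\ne1$ for the finitely many elements $g\neq1$ occurring in the inequations.

*Case (II).* Choose a finite $3$-group quotient of $J$ in which all these elements survive, and let $n$ be its order. The image of $\lambda_n$ dies in this quotient, so $f_n(g)\ne1$. Also $n+1$ is even.

*Case (I).* Take $n=kj$, and fix $g\ne1$. Then
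$$f_{kj}(g)=u_1^j\cdots u_s^j\,g,$$
where the $u_i$ are conjugates of nonzero powers of $w^k$ and do not depend on $j$. If two consecutive $u_i$ have the same pair of fixed points, then by (2) they are powers of a single conjugate of $w^k$. We merge them, and delete the result if it is trivial. Repeating this, we may assume that consecutive $u_i$ are independent.

If $s=0$, then $f_{kj}(g)=g\ne1$. Otherwise, consider the broken geodesic through $o,\ u_1^jo,\ u_1^ju_2^jo,\dots$. As $j\to\infty$, the lengths of its $s$ segments tend to infinity, while the Gromov products $(u_i^{-j}o\mid u_{i+1}^jo)_o$ at its corners stay bounded. By hyperbolicity, $d(o,u_1^j\cdots u_s^jo)\to\infty$. Hence $f_{kj}(g)\ne1$ for all large $j$.

Finally, choose $j$ large with $j\equiv1\pmod{k+1}$. Then $p=k+1$ divides $kj+1$. ∎

## 5. Proofs of Theorem A and Theorem B(1)–(3)

**Proof of Theorem A.** Let $\chi_0(\bar x)$ be the given formula, and put
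$$\chi(\bar x,y,z)=\chi_0(\bar x)\wedge[y^k,z^k]\ne1.$$
This has a solution because $G$ contains a nonabelian free group. By (3), the entries of every solution form a large set.

Put $p=k+1$, fix a base point $o$, and let $\phi\in\Phi$. Choose $m\ge p$ bounding the size of $\phi$ and the displacement of $o$ by each of its finitely many constants. Let $W$ consist of the words $w_m(\alpha,\beta)$, where $\alpha,\beta$ range over the words of length at most $2$ in $\bar x,y,z$.

At any solution of $\chi$, one of the pairs $(\alpha,\beta)$ is tight, by Lemma 2. By Theorem 7(I), the corresponding value of $w_m(\alpha,\beta)$ satisfies neither $P$ nor $\phi$. So (1) is false in $G$, and Lemma 1 applies. ∎

The hypothesis of Theorem A holds whenever some satisfiable existential formula has the property that, at each solution, a word of length at most a fixed $\ell$ is loxodromic. Indeed, we can add variables for all these words.

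**Proof of B(1).** Use the formula $x=a$, where $a\in C$ is loxodromic. ∎

**Proof of B(2).** Let $\Lambda$ be the ambient group. We may discard the finite $P_i$. We use two standard actions of $\Lambda$; when $r=0$, both are the action on a Cayley graph.

- The group $\Lambda$ acts acylindrically on its relative Cayley graph $X$, which is hyperbolic. Every element of infinite order that is not conjugate into a $P_i$ is loxodromic on $X$ [Os1; Os2, Proposition 5.2].
- The group $\Lambda$ acts properly on a proper geodesic hyperbolic space $X'$. It preserves a family of disjoint open horoballs and acts cocompactly on the complement of their union. The horoball stabilizers are the conjugates of the $P_i$, and they contain no loxodromics [Hr].

In particular, an element that is loxodromic on $X'$ is loxodromic on $X$.

Let $S\subseteq\Lambda$ be finite, and suppose that no word of length at most $2$ in $S^{\pm1}$ is loxodromic on $X'$. By (4), every element of $S$ moves some point $x\in X'$ by at most $\Delta$, where $\Delta$ depends only on $X'$. If the closed $\Delta$-ball about $x$ lies in a horoball, then $S$ stabilizes that horoball, by disjointness. Otherwise the ball meets the cocompact part. Then properness gives $|S|\le n_0$ for a constant $n_0$ independent of $S$.

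For each $i$, take an existential sentence that is true in $G$ and false in $P_i$. Conjoin their quantifier-free parts, in disjoint variables, with a formula saying that $n_0+1$ further variables are distinct. The resulting formula has a solution in $G$. Each solution has more than $n_0$ distinct entries and lies in no conjugate of a $P_i$. So some word of length at most $2$ in it is loxodromic on $X$, and Theorem A applies. ∎

**Proof of B(3).** For each vertex group, there is an existential sentence true in $G$ and false in that group. Conjoining as above gives a satisfiable formula none of whose solutions fixes a vertex of the tree. By Serre's lemma [Se, I.6.5], an entry or a product of two entries of each solution is loxodromic. Apply Theorem A. ∎

**Example 8.** *The group $G=\mathrm{PSL}_2(\mathbb C)*\mathbb Z$ is acylindrically hyperbolic, and its theory has a model companion.*

Acylindrical hyperbolicity comes from the Bass–Serre tree. The theory of $\mathrm{PSL}_2(\mathbb C)$ is model complete [HKTY]. So it suffices to recall the classical fact that $G$ embeds in $\mathrm{PSL}_2(\mathbb C)$, which makes the two groups universally equivalent.

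Over $\mathbb C(s,t)$, put $v=(1,s)^{\mathsf T}$, define $Nx=\det(v,x)\,v$, and let $z=1+tN$. Then $z^n=1+ntN$. For every nonscalar $g\in\mathrm{SL}_2(\mathbb C)$ we have $NgN=\det(v,gv)N\ne0$. So if the $g_i$ are nonscalar and the $n_i$ are nonzero, the coefficient of $t^j$ in $z^{n_1}g_1\cdots z^{n_j}g_j$ is nonzero. This embeds $G$ in $\mathrm{PSL}_2(\mathbb C(s,t))$, and the field $\mathbb C(s,t)$ embeds in $\mathbb C$.

Thus the hypothesis on the formula in Theorem A cannot be dropped, and the last alternative in Corollary D(c) does occur.

## 6. Mapping class groups

Write $\Gamma=\Gamma(\Sigma)$ and $\xi=\xi(\Sigma)$. We use the following known results.

- **(M1)** If $\xi(Y)\ge1$, then $\operatorname{Mod}(Y)$ acts acylindrically on the curve graph of $Y$, which is hyperbolic. The loxodromics are the pseudo-Anosov elements [MM, Bo]. For $\xi(Y)=1$, this is the Farey graph.
- **(M2)** Suppose that $J\le\Gamma$ preserves a multicurve, possibly empty. Then $J$ preserves each of its curves and each complementary component $Y$, and the restriction $\rho_Y(J)\le\operatorname{Mod}(Y)$ is torsion-free. A mapping class that restricts trivially to all complementary components of a multicurve is a multitwist about it [Iv].
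- **(M3)** An infinite subgroup of $\operatorname{Mod}(Y)$ preserving no nonempty multicurve contains a pseudo-Anosov [Iv]. If the subgroup is finitely generated, it contains one of length at most $\ell(Y)$ in any finite generating set [Ma, Theorem 1.1].
- **(M4)** Solvable subgroups of $\operatorname{Mod}(\Sigma)$ are virtually abelian, and abelian subgroups are finitely generated of rank at most $\xi$ [BLM].
- **(M5)** Roots are unique in $\Gamma$ [BP, Theorem 6.1], and $\Gamma$ is residually a finite $3$-group [Pa].

By uniqueness of roots, $[x^n,y]=1$ with $n\ne0$ implies $[x,y]=1$ in $\Gamma$. Together with (M4), this shows that **solvable subgroups of $\Gamma$ are abelian**.

**Proof of B(4).** Let $e=[\operatorname{Mod}(\Sigma):\Gamma]$, so that all $e$-th powers lie in $\Gamma$. Consider the following conditions on $x_1,\dots,x_\xi,y_1,\dots,y_\xi$:
$$[x_i^e,x_j^e]=1,\qquad[x_i^e,y_j^e]=1\ \ (i\ne j),\qquad[x_i^e,y_i^e]\ne1.$$
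They have a solution in $G$. Take the $x_i$ to be powers of the Dehn twists about a pants decomposition, and $y_i$ to be a power of the twist about a curve crossing only the $i$-th pants curve.

Take any solution, and suppose that the infinite group $\langle x_i^e,y_i^e:i\le\xi\rangle$ preserves a nonempty multicurve. The product $T$ of the twists about its components centralizes this group. If $T^n\prod_i x_i^{en_i}=1$, then $x_j^{en_j}$ commutes with $y_j^e$ for each $j$. This forces all $n_j=0$, and then $n=0$. So we obtain a subgroup $\mathbb Z^{\xi+1}$, contradicting (M4).

By (M3), a word of bounded length in the solution is pseudo-Anosov. Apply Theorem A and (M1). ∎

**Proof of B(5).** Here the solutions of a formula may be supported on smaller subsurfaces. We first pass to subgroups in which this cannot happen, and then isolate a single subsurface.

*Step 1: minimal systems.* A *system* for $J\le\Gamma$ is a family $Y_1,\dots,Y_r$ of complementary components of a $J$-invariant multicurve, with $\xi(Y_i)\ge1$, such that the common kernel $Z$ of the restrictions $\rho_i:J\to\operatorname{Mod}(Y_i)$ is solvable. Its *weight* is $\sum_i\xi(Y_i)$. The family $\{\Sigma\}$ is a system. Let $\nu(J)\le\xi$ be the least weight of a system, and call a system of this weight *minimal*.

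For a minimal system, put $H_i=\rho_i(J)$ and $N_i=\bigcap_{j\ne i}\ker\rho_j$. We claim:

- (a) $Z$ is central in $J$, and $N_i$ centralizes $\ker\rho_i$;
- (b) $\rho_i(N_i)$ is not solvable;
- (c) $H_i$ preserves no nonempty multicurve in $Y_i$.

For (a), each group $\langle Z,g\rangle$ is solvable and hence abelian. If $x\in N_i$ and $y\in\ker\rho_i$, then $[x,y]\in Z$. So $\langle x,y\rangle$ is nilpotent and hence abelian.

If (b) failed, $N_i$ would be solvable, and we could omit $Y_i$ from the system. If (c) failed, we could cut $Y_i$ along an invariant multicurve and discard the pairs of pants, on which $J$ acts trivially by (M2). The new common kernel has abelian image under $\rho_i$, so it is still solvable. In both cases the weight would decrease. This proves the claim.

There are finitely many homeomorphism types of the $Y_i$. So we may use one type $\kappa$ for all the actions of the groups $H_i$ on curve graphs, and one constant $\ell$ in (M3). Since $H_i$ is torsion-free, its subgroups $E(g)$ are cyclic, and distinct ones intersect trivially.

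*Step 2: a family of subgroups.* Call a family of subgroups of $G$ *rich* if every existential sentence true in $G$ holds in some member. If a finite union of families is rich, then one of them is rich, since existential sentences are closed under conjunction.

Fix a minimal system for every subgroup of $G$. Let $\nu$ be least such that $\{J\le G:\nu(J)=\nu\}$ is rich. For some $r$, the subfamily $\mathcal J$ of those $J$ whose chosen system has $r$ members is rich. Since $G$ is nonabelian, $r\ge1$.

The family $\{J\le G:\nu(J)<\nu\}$ is not rich. So there is a quantifier-free formula $\chi_0(\bar x)$, satisfiable in $G$, such that $\nu(\langle\bar s\rangle)\ge\nu$ for every solution $\bar s$. If such a solution lies in $J\in\mathcal J$, then the chosen system of $J$ is also a minimal system for $\langle\bar s\rangle$. By (b), (c) and (M3), each $\rho_i(\langle\bar s\rangle)$ is nonsolvable and contains a loxodromic of length at most $\ell$ in $\rho_i(\bar s)$.

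Let $\mathcal V$ be the finite set consisting of the words
$$f^{5L}\,y\,f^{-5L}\,y^{-1}$$
and their conjugates by the entries of $\bar x$, where $f$ ranges over the words of length at most $\ell+2$ in $\bar x$. All these words lie in the normal closure of $y$. We claim:

$(*)$ *If $\bar s$ is a solution of $\chi_0$ in $J\in\mathcal J$, and $t\in J$ has $\rho_i(t)\ne1$, then the set $\{\rho_i(v(\bar s,t)):v\in\mathcal V\}$ contains two independent loxodromics.*

Indeed, for every loxodromic $g\in H_i$, some entry of $\rho_i(\bar s)$ lies outside $E(g)$, and so conjugates $g$ to an independent loxodromic. Hence there are two independent loxodromics of length at most $\ell+2$ in $\rho_i(\bar s)$. One of them, say $f$, satisfies $\rho_i(t)\notin E(f)$. By Lemma 5, with exponents $5L$ and $-5L$, the element $f^{5L}\rho_i(t)f^{-5L}\rho_i(t)^{-1}$ is loxodromic. Conjugating it by a suitable entry of $\rho_i(\bar s)$ proves $(*)$.

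*Step 3: isolating one subsurface.* Let $\chi(\bar x,y_1,\dots,y_r)$ say that:

- $\chi_0(\bar x)$ holds;
- each $y_j$ fails to commute with some entry of $\bar x$;
- $[v(\bar x,y_j),y_{j'}]=1$ for all $v\in\mathcal V$ and $j\ne j'$.

This formula has a solution in $G$. Take $J\in\mathcal J$ containing a solution $\bar s$ of $\chi_0$, and choose $t_j\in N_j$ with $\rho_j(t_j)\ne1$. The second condition holds because $\rho_j(\langle\bar s\rangle)$ contains independent loxodromics, and so has trivial centralizer in $H_j$. The third holds by (a).

Conversely, let $(\bar s,\bar t)$ be any solution of $\chi$ in any $J\in\mathcal J$. The $r$ sets $\{i:\rho_i(t_j)\ne1\}$ are nonempty, since $Z$ is central. By $(*)$ and the third condition, they are pairwise disjoint. So they are singletons.

Thus, for some $i$, we have $t_1\in N_i$ and $\rho_i(t_1)\ne1$. The set $\{v(\bar s,t_1):v\in\mathcal V\}$ lies in $N_i$, so it centralizes $\ker\rho_i$. Its image in $H_i$ is large, by $(*)$.

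*Step 4: conclusion.* Put $p=2$, let $\phi\in\Phi$, and let $m\ge2$ bound the size of $\phi$. Let $W$ consist of all $w_m(\alpha,\beta)$, where $\alpha,\beta$ are words of length at most $2$ in the words $v(\bar x,y_1)$, $v\in\mathcal V$.

In a subgroup of $G$, no square satisfies $\phi$, since existential formulas pass up to $G$. By Step 3, Lemma 2, (M5) and Theorem 7(II), the sentence (1) is false in every $J\in\mathcal J$. Since $\mathcal J$ is rich, it is false in $G$. Lemma 1 completes the proof. ∎

## 7. Virtually abelian groups

**Proof of Theorem C.** Let $A\trianglelefteq G$ be free abelian of finite rank and finite index $q$. Put $Q=G/A$ and $V=A\otimes\mathbb Q$. The profinite completion $\widehat G$ acts on $V$ through $\widehat G/\widehat A=Q$.

We shall twice use the following fact. If an abelian normal subgroup of a group has finite quotient $Q$, then every equivariant homomorphism from that subgroup to a $\mathbb QQ$-module $D$ extends to a $1$-cocycle on the whole group. This follows from the inflation–restriction sequence, since $H^2(Q,D)=0$.

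*Construction.* Call a homomorphism $f:G\to\widehat G$ *admissible* if it is injective on finite subgroups and the $G$-module $V$ embeds in a direct sum of copies of the pullback $f^*V$. Since $\widehat A$ is torsion-free, both conditions depend only on the composite $G\to\widehat G\to Q$. The admissible homomorphisms therefore form a compact set, which contains the inclusion.

By compactness and Zorn's lemma, there is a closed subgroup $B\le\widehat G$ that is minimal among those containing the image of an admissible homomorphism. Fix an admissible $f:G\to B$, and put
$$M=V^{(\omega)}\rtimes B,$$
where $V^{(\omega)}$ is a countably infinite direct sum of copies of $V$. We show that $\operatorname{Th}(M)$ is the model companion of $\operatorname{Th}(G)$.

*Universal equivalence.* Extend $A\hookrightarrow V$ to a cocycle $\beta:G\to V$, and choose a module embedding $\iota:V\to f^*V^{(\omega)}$. The map $g\mapsto(\iota\beta(g),f(g))$ is a homomorphism $G\to M$. Its kernel meets $A$ trivially, so it is finite, and hence trivial by admissibility.

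Conversely, let $G^*$ be a nonprincipal ultrapower of $G$ over $\mathbb N$, and put $D=\bigcap_n nA^*$. Then $G^*/D\cong\widehat G$, and $D\cong V\otimes\bigcap_n n\mathbb Z^*$ contains $V^{(\omega)}$. Since $D$ is a rational vector space, there is a projection $A^*\to D$, which we make equivariant by averaging. Extending it to a cocycle gives $G^*\cong D\rtimes\widehat G$. So $M$ embeds in $G^*$.

*Elementary extensions of $M$.* Put $B_0=B\cap\widehat A$ and $M_0=V^{(\omega)}\times B_0$. The subgroups $nB_0$ are open and form a neighbourhood basis of $1$ in $B$. The torsion-free abelian group $M_0$ is definable with parameters. Indeed, it is a finite union of translates of the set of $q$-th powers of $M$, because that set lies between $qM_0$ and $M_0$.

Let $M'\succ M$, and put $D'=\bigcap_n nM_0'$. This is a rational vector space. The finite quotients $M'/nM'_0$ equal $B/nB_0$, and their inverse limit is $B$. Hence $M'=D'\rtimes B$.

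The $B$-module $D'$ has the same simple constituents as $V$. Indeed, it contains $V$, and any element of $\mathbb Z[B/B_0]$ that annihilates $V$ annihilates $M_0$, and hence $M_0'$.

*Model completeness.* Let $M_1\le M_2$ be models of $\operatorname{Th}(M)$. By Robinson's test, it suffices to show that $M_1$ is existentially closed in $M_2$. Passing to a sufficiently saturated elementary extension of the pair, we may assume that each $M_i$ contains an elementary copy of $M$. So $M_i=D_i\rtimes B_i$ as above, with $B_i\cong B$.

Since $D_1$ is divisible and $B$ is residually finite, $D_1\le D_2$. The inclusion therefore induces an endomorphism $h$ of $B$. It is continuous because $h(nqB_0)\le nB_0$. It is injective on finite subgroups because $D_2$ is torsion-free. Also $V\le D_1\le h^*D_2$, so $V$ embeds in a direct sum of copies of $h^*V$.

Thus $hf$ is admissible, and minimality gives $h(B)=B$. Since $B$ is a topologically finitely generated profinite group, $h$ is an automorphism.

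Consequently $M_2=D_2\rtimes B_1$, and $D_2=D_1\oplus E$ as a $B_1$-module. The modules $D_1\le D_2$ have the same finite number of isomorphism types of simple constituents, so they have the same constituents. Hence the maps $\alpha\in\operatorname{Hom}_{B_1}(E,D_1)$ separate the points of $E$. Each such $\alpha$ defines a retraction
$$M_2\to M_1,\qquad(d+e,b)\mapsto(d+\alpha(e),b).$$
The maps $\alpha$ whose retraction kills a given nontrivial element form an empty or proper affine subspace. A rational vector space is not a finite union of proper affine subspaces. So some retraction preserves any prescribed finite set of inequations, and $M_1$ is existentially closed in $M_2$. ∎
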